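\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\NB}{\mathcal{NB}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Perm}{Perm}

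\begin{document}

\title{Quantum advantage in matroid isomorphism games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corey, Schmidt and Wack attached a nonlocal isomorphism game to each of six descriptions of a matroid, and found two nonisomorphic matroids of rank $3$ whose nonbasis game has a perfect quantum strategy. We determine for which of the six games, and in which ranks, this can happen. For independent sets, bases, circuits, flats and hyperplanes, quantum isomorphic matroids of positive rank are isomorphic. For nonbases the same holds in rank at most $2$, while in every rank $r\geq3$ quantum isomorphism is undecidable, even for sparse paving matroids realizable over $\Q$. Along the way we prove that the incidence graph of a finite projective plane has no quantum symmetry. Finally, we show that quantum isomorphic matroids share all valuative invariants.
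\end{abstract}

\maketitle

\section{Introduction}

A matroid $M$ on a finite set $E(M)$ can be specified by its independent sets $\cI(M)$, bases $\cB(M)$, nonbases $\NB(M)$, circuits $\cC(M)$, flats $\cF(M)$ or hyperplanes $\cH(M)$. Classically these six \emph{isomorphism structures} carry the same information. In this paper we show that they behave very differently once isomorphism is tested by entangled players.

The test is the matroid isomorphism game of Corey, Schmidt and Wack \cite{CSW}, which adapts the graph isomorphism game of Atserias et al.\ \cite{Atserias}. Fix one of the six structures $\cS$ and two matroids $M$ and $N$. We assume that $\cS$ \emph{covers} them, meaning that every element lies in some member of the structure. A \emph{pointed set} is a pair $(A,a)$ with $a\in A$ and $A\in\cS(M)$, and likewise for $N$. Each of two players receives a pointed set of one matroid and has to name a pointed set of the other. This produces two pointed sets $(A,a),(B,b)$ of $M$ and two pointed sets $(X,x),(Y,y)$ of $N$, and the players win if
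\[
A=B\iff X=Y\qquad\text{and}\qquad a=b\iff x=y.
\]
The matroids are \emph{$\cS$-quantum isomorphic} if there is a perfect quantum commuting strategy. Throughout, matroids have positive rank. This only removes a degeneracy: the uniform matroids $U(0,n)$ and $U(1,n)$ have the same pointed flats.

By \cite[Thm.~B]{CSW}, there are two nonisomorphic matroids of rank $3$ on $18$ elements that are $\NB$-quantum isomorphic. That paper does not decide whether such a pair exists for another structure or in another rank. Our first two theorems answer this completely.

\begin{mainthm}[cf.\ Theorems \ref{thm:IBC} and \ref{thm:FH}]\label{thm:A}
Let $\cS$ be one of $\cI$, $\cB$, $\cC$, $\cF$, $\cH$, and suppose that $\cS$ covers $M$ and $N$. If $M$ and $N$ are $\cS$-quantum isomorphic, then they are isomorphic.
\end{mainthm}

\begin{mainthm}[cf.\ Theorem \ref{thm:NB}]\label{thm:B}
In rank at most $2$, $\NB$-quantum isomorphic matroids are isomorphic. In each fixed rank $r\geq3$, there are nonisomorphic matroids that are $\NB$-quantum isomorphic, and $\NB$-quantum isomorphism is undecidable. Both assertions for $r\geq 3$ hold already for sparse paving matroids realizable over $\Q$.
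\end{mainthm}

So a quantum advantage exists exactly when $\cS=\NB$ and $r\geq3$. We do not determine whether $18$ is the least number of elements for which it occurs.

Theorem \ref{thm:B} rests on Slofstra's undecidability theorem for linear system games \cite{Slofstra}. Our encoding of a linear system follows the pattern of \cite{Atserias}, \cite{RobersonSchmidt}, \cite{DRS} and \cite[\S4]{CSW}. The construction in \cite{CSW} is confined to rank $3$ and turns strategies for the linear system into strategies for the matroids; we also need the converse.

Theorem \ref{thm:A} does not come from the quantum automorphism groups being classical, since often they are not. For instance, the flats of $U(2,4)$ admit every quantum permutation of four points. This contrasts with the quantum automorphism group defined by ordered tuples of flats in \cite{CJSWW}, which is always classical. We show instead that, after simple reductions, noncommutativity can only mix elements that an automorphism of the matroid transposes. The difficult case is that of flats and hyperplanes. There we prove that any other noncommutativity forces the matroid to contain a projective plane, and we then rule out projective planes using their groups of projectivities. This gives a result about graphs.

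\begin{mainthm}[cf.\ Theorem \ref{thm:planes}]\label{thm:C}
The incidence graph of a finite projective plane has no quantum symmetry. Two such graphs are quantum isomorphic only if they are isomorphic.
\end{mainthm}

For the Fano plane the first assertion is due to Schmidt \cite{Schmidt}. Banica \cite[Rem.~8.4]{Banica} raised the question whether the graphs of non-Desarguesian planes are quantum homogeneous. By Theorem \ref{thm:C}, an incidence graph of a plane is quantum homogeneous only if it is vertex-transitive.

Finally, \cite[Thm.~C]{CSW} states that quantum isomorphic matroids have ground sets of equal size, and a computation there shows that the two matroids on $18$ elements have the same Tutte polynomial. Both facts are instances of the following.

\begin{mainthm}[cf.\ Theorem \ref{thm:val}]\label{thm:D}
For each of the six structures $\cS$, two $\cS$-quantum isomorphic matroids have the same $\cG$-invariant. Hence they agree on every valuative invariant, including the Tutte polynomial.
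\end{mainthm}

\section{Quantum isomorphisms of set systems}\label{sec:sets}

In this section we move the game from pointed sets to the ground set, and we give a criterion for extracting an isomorphism from a quantum strategy. Matroid terminology follows \cite{Oxley}. Two elements of a matroid are \emph{clones} if their transposition is an automorphism.

\subsection{Magic unitaries}
A \emph{magic unitary} is a finite matrix $w=(w_{ax})_{a\in E,\,x\in E'}$ of projections on a Hilbert space $K\neq0$ whose rows and columns sum to $1$. Distinct entries of a row or column are then orthogonal. Applying a state to the entries gives a doubly stochastic matrix. Hence $|E|=|E'|$, and by Birkhoff's theorem $w$ has a \emph{matching}, that is, a bijection $\varphi\colon E\to E'$ with $w_{a\varphi(a)}\neq0$ for all $a$.

We call $w$ \emph{irreducible} if its entries act irreducibly on $K$. Two rows \emph{commute} if every entry of one commutes with every entry of the other. All definitions below, except that of linking, are unchanged by transposing $w$, and we use transposed statements without further comment. The first lemma is standard; compare \cite[Lem.~6.2]{CSW}.

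\begin{lemma}\label{lem:quotient}
Let $u$ be a magic unitary whose two index sets carry equivalence relations. Suppose that $u_{ij}u_{i'j'}=0$ whenever exactly one of $i\sim i'$ and $j\sim j'$ holds. Then for classes $P\ni i$ and $Q\ni j$ we have
\[
\sum_{j'\in Q}u_{ij'}=\sum_{i'\in P}u_{i'j}.
\]
This projection $z_{PQ}$ depends only on $P$ and $Q$, and $z$ is a magic unitary.
\end{lemma}

\begin{proof}
Multiply the left side on the right by $\sum_{i'}u_{i'j}=1$, and the right side on the left by $\sum_{j'}u_{ij'}=1$. Both become $\sum_{j'\in Q,\,i'\in P}u_{ij'}u_{i'j}$. The remaining assertions follow.
\end{proof}

For $A\subseteq E$ and $X\subseteq E'$, put $w_{Ax}=\sum_{a\in A}w_{ax}$ and $w_{aX}=\sum_{x\in X}w_{ax}$. Let $v_{AX}$ be the projection onto the common kernel of those $w_{ax}$ for which exactly one of $a\in A$ and $x\in X$ holds. Equivalently,
\begin{equation}\label{eq:v}
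v_{AX}=\bigwedge_{x\in X}w_{Ax}\ \wedge\ \bigwedge_{x\notin X}(1-w_{Ax}).
\end{equation}
Call $A$ \emph{admissible} if $w_{Ay}$ commutes with $w_{ax}$ for all $a\in A$ and $x,y\in E'$. Admissible subsets of $E'$ are defined by transposition. Since $w_{A\cap B,y}=w_{Ay}w_{By}$, intersections of admissible sets are admissible.

\begin{lemma}\label{lem:v}
Let $w$ be a magic unitary.
\begin{enumerate}
\item If $v_{AX}\neq0$, then $|A|=|X|$.
\item If exactly one of $A\subseteq B$ and $X\subseteq Y$ holds, then $v_{AX}v_{BY}=0$.
\item If $A$ is admissible, then \eqref{eq:v} is a product of commuting projections, $\sum_Xv_{AX}=1$, and $w_{Ax}=\sum_{X\ni x}v_{AX}$. Moreover $v_{AX}$ commutes with each row $a\in A$, and with $v_{BY}$ for all admissible $B\subseteq A$ and all $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the sum $\sum_{a\in A,\,x\in X}v_{AX}w_{ax}$ equals both $|A|v_{AX}$ and $|X|v_{AX}$. For (2), if $A\subseteq B$ and $x\in X\setminus Y$, then $v_{AX}\leq w_{Ax}\leq w_{Bx}\leq1-v_{BY}$. For (3), admissibility implies that the projections $w_{Ax}$, $x\in E'$, commute with each other and with the rows in $A$. The $v_{AX}$ are their joint spectral projections.
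\end{proof}

\subsection{The game on the ground set}

\begin{definition}
Let $\cA\subseteq2^E$ and $\cA'\subseteq2^{E'}$. A magic unitary $w$ is a \emph{quantum isomorphism} from $\cA$ to $\cA'$ if all members of $\cA$ and $\cA'$ are admissible, and $v_{AX}=0$ whenever exactly one of $A\in\cA$ and $X\in\cA'$ holds.
\end{definition}

In this case $(v_{AX})_{A\in\cA,\,X\in\cA'}$ is a magic unitary, so $|\cA|=|\cA'|$. The next lemma identifies our definition with the incidence graph version of Bichon's relations \cite{Bichon}.

\begin{lemma}\label{lem:criterion}
A magic unitary $w$ is a quantum isomorphism from $\cA$ to $\cA'$ if and only if there is a magic unitary $\tilde v$ on $K$, indexed by $\cA\times\cA'$, such that
\begin{enumerate}
\item[(Q1)] $\tilde v_{AX}w_{ax}=0$ if exactly one of $a\in A$ and $x\in X$ holds;
\item[(Q2)] $\tilde v_{AX}$ commutes with $w_{ax}$ if $a\in A$ and $x\in X$.
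\end{enumerate}
In that case $\tilde v_{AX}=v_{AX}$.
\end{lemma}

\begin{proof}
If $w$ is a quantum isomorphism, take $\tilde v=v$. Conversely, (Q1) shows that $\tilde v_{AX}w_{Ax}$ is $\tilde v_{AX}$ for $x\in X$ and is $0$ otherwise. Hence $w_{Ax}=\sum_{X\ni x}\tilde v_{AX}$. By (Q1) and (Q2) this commutes with each row $a\in A$, so $A$ is admissible. By \eqref{eq:v}, $v_{AX}$ is $\tilde v_{AX}$ for $X\in\cA'$ and is $0$ otherwise. Now transpose.
\end{proof}

The entries of $v$ indexed by $\cA\times\cA'$ are polynomials in those of $w$. So the image of a quantum isomorphism under any irreducible representation of the $C^*$-algebra it generates is an irreducible quantum isomorphism.

\begin{proposition}\label{prop:game}
Suppose $\cS$ covers $M$ and $N$. Then $M$ and $N$ are $\cS$-quantum isomorphic if and only if there is a quantum isomorphism from $\cS(M)\setminus\{\emptyset\}$ to $\cS(N)\setminus\{\emptyset\}$ with entries in a unital $C^*$-algebra that has a faithful tracial state.
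\end{proposition}

\begin{proof}
By \cite[Thm.~3.10]{CSW}, a perfect strategy exists if and only if such an algebra contains a magic unitary $u$, indexed by the pointed sets of $M$ and of $N$, with
\[
u_{(A,a),(X,x)}\,u_{(B,b),(Y,y)}=0
\]
whenever exactly one of $A=B$, $X=Y$ holds or exactly one of $a=b$, $x=y$ holds.

Given $u$, apply Lemma \ref{lem:quotient} to the relations ``same point'' and ``same set''. This gives magic unitaries $w$ and $\tilde v$. For $a\in A$ we have
\[
w_{ax}=\sum_{Y\ni x}u_{(A,a),(Y,x)},\qquad \tilde v_{AX}=\sum_{y\in X}u_{(A,a),(X,y)}.
\]
Both are sums of entries of one row of $u$. So they commute, and their product vanishes if $x\notin X$. With the transposed statement, this proves (Q1) and (Q2).

Conversely, given $w$, put $u_{(A,a),(X,x)}=v_{AX}w_{ax}$. These are projections by (Q2), and the rows and columns sum to $1$ by (Q1). The product of two entries can be written both as $v_{AX}w_{ax}w_{by}v_{BY}$ and as $w_{ax}v_{AX}v_{BY}w_{by}$, so it vanishes when required.
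\end{proof}

Write $\cA^\cap$ for the family of all intersections of members of $\cA$, the empty intersection being $E$.

\begin{lemma}\label{lem:basic}
Let $w$ be a quantum isomorphism from $\cA$ to $\cA'$.
\begin{enumerate}
\item If $w_{ax}\neq0$, then $a$ lies in as many members of $\cA$ as $x$ does in members of $\cA'$.
\item If $w_{ax}w_{by}\neq0$ and some member of $\cA$ contains $a$ and $b$, then some member of $\cA'$ contains $x$ and $y$.
\item The matrix $w$ is also a quantum isomorphism from $\cA^\cap$ to $\cA'^{\,\cap}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sum $v_{AX}w_{ax}$ over the members $A\ni a$ and $X\ni x$ in the two possible orders. For (2), if $a,b\in A\in\cA$, write $w_{ax}w_{by}=\sum_{X\in\cA'}w_{ax}v_{AX}w_{by}$ and use (Q1).

For (3), let $A=A_1\cap\dots\cap A_k$ with $A_i\in\cA$. This set is admissible. Suppose $v_{AX}\neq0$ and $y\notin X$. Then $v_{AX}\prod_iw_{A_iy}=0$, so $v_{AX}(1-w_{A_iy})\neq0$ for some $i$. Hence $v_{AX}v_{A_iY}\neq0$ for some $Y\in\cA'$ with $y\notin Y$, and $X\subseteq Y$ by Lemma \ref{lem:v}(2). Thus $X\in\cA'^{\,\cap}$.
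\end{proof}

\subsection{Linked elements}
We say that $a$ \emph{links} $b$ and $c$ if $b\neq c$ and
\[
w_{by}\,w_{ax}\,w_{cy}\neq0\quad\text{for some }x,y\in E'.
\]
Then $a,b,c$ are distinct and $x\neq y$. Taking adjoints shows that the condition is symmetric in $b$ and $c$. We call $b$ and $c$ \emph{linked} if some element links them. Part (1) of the next lemma is a familiar device from \cite{Schmidt}.

\begin{lemma}\label{lem:link}
Let $w$ be a quantum isomorphism from $\cA$ to $\cA'$.
\begin{enumerate}
\item Rows $a$ and $b$ fail to commute if and only if $a$ links $b$ and some $c$.
\item If $a$ links $b$ and $c$, then every member of $\cA$ that contains $a$ contains both or neither of $b$ and $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the rows commute, then $w_{by}w_{ax}w_{cy}=w_{ax}w_{by}w_{cy}=0$ for $c\neq b$. If there is no $c$ as in (1), then $w_{by}w_{ax}=\sum_cw_{by}w_{ax}w_{cy}=w_{by}w_{ax}w_{by}$ is self-adjoint, so the rows commute. For (2), if $a,b\in A\in\cA$ and $c\notin A$, then
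\[
w_{by}w_{ax}w_{cy}=w_{by}w_{Ay}w_{ax}w_{cy}=w_{by}w_{ax}w_{Ay}w_{cy}=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:extract}
Let $w$ be an irreducible quantum isomorphism from $\cA$ to $\cA'$. Suppose that the transposition of any two linked elements preserves $\cA$. Then every matching $\varphi$ of $w$ maps $\cA$ onto $\cA'$.
\end{proposition}

\begin{proof}
Let $P$ be a class of the equivalence relation generated by being linked. Then $w_{Py}w_{ax}(1-w_{Py})=0$ for all $a,x,y$. So $w_{Py}$ commutes with all entries, and equals $0$ or $1$. The sets $P'=\{y:w_{Py}=1\}$ partition $E'$, and $w_{ax}=0$ whenever exactly one of $a\in P$ and $x\in P'$ holds. In particular $\varphi(P)=P'$.

Given $X\in\cA'$, choose $A\in\cA$ with $v_{AX}\neq0$. Summing $v_{AX}w_{ax}$ over $a\in A\cap P$ and $x\in X\cap P'$ in both orders gives $|A\cap P|=|X\cap P'|$. Hence $\varphi^{-1}(X)$ is the image of $A$ under a permutation that preserves every class. Such a permutation is a product of transpositions of linked elements, so $\varphi^{-1}(X)\in\cA$. Since $|\cA|=|\cA'|$, we are done.
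\end{proof}

\section{Independent sets, bases and circuits}

For these three structures, Lemma \ref{lem:link}(2) and the matroid axioms already show that linked elements are clones, provided that in the case of circuits we first pass to connected components.

\begin{theorem}\label{thm:IBC}
Let $\cS\in\{\cI,\cB,\cC\}$ cover $M$ and $N$. If $M$ and $N$ are $\cS$-quantum isomorphic, then they are isomorphic.
\end{theorem}

\begin{proof}
Let $w$ be given by Proposition \ref{prop:game}. We may take $w$ irreducible. By Proposition \ref{prop:extract}, it is enough to show that $b$ and $c$ are clones whenever some $a$ links them.

\smallskip\noindent\textbf{Independent sets.} By covering, $M$ has no loops. By Lemma \ref{lem:link}(2), neither $\{a,b\}$ nor $\{a,c\}$ is independent. So $b$ and $c$ are parallel, and hence are clones.

\smallskip\noindent\textbf{Bases.} Again $M$ has no loops, and each basis through $a$ contains both or neither of $b,c$. Suppose that one such basis $B$ contains both and another such basis $B'$ contains neither. Exchanging $b$ for an element of $B'\setminus B$ gives a basis that contains $a$ and $c$ but not $b$, which is impossible. So either $b$ and $c$ are both parallel to $a$, or both are coloops of $M/a$ and hence of $M$. In both cases they are clones.

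\smallskip\noindent\textbf{Circuits.} We first reduce to connected matroids. Two elements lie in the same component exactly when they lie in a common circuit. By Lemmas \ref{lem:basic}(2) and \ref{lem:quotient}, there is a magic unitary $z$ indexed by the components, with $z_{PQ}=w_{aQ}=w_{Px}$ for $a\in P$ and $x\in Q$.

If $z_{PQ}\neq0$, then $(w_{ax})_{a\in P,\,x\in Q}$ is a magic unitary on the range of $z_{PQ}$. For a circuit $C\subseteq P$ and $a\in C$, condition (Q1) gives
\[
\sum_{D\subseteq Q}v_{CD}=\sum_Dv_{CD}\,w_{aQ}=z_{PQ},
\]
where $D$ runs over circuits of $N$. The transposed identity holds as well. By Lemma \ref{lem:criterion} we obtain a quantum isomorphism from $\cC(M|P)$ to $\cC(N|Q)$. Since $z$ has a matching, it suffices to treat connected $M$ and $N$. We may again take $w$ irreducible.

Let $a$ link $b$ and $c$, and suppose that a circuit $C$ contains $b$ but not $c$. Then $a\notin C$. Choose a circuit $D$ containing $a$ and $b$. Strong circuit elimination gives a circuit $D'\subseteq(C\cup D)\setminus\{b\}$ containing $a$. As $b\notin D'$, also $c\notin D'$. As $D'\not\subseteq D$, the circuits $D'$ and $C$ meet. So $a$ and $b$ lie in one component of $M\setminus c$, and hence in a circuit avoiding $c$. This contradicts Lemma \ref{lem:link}(2). By symmetry, every circuit contains both or neither of $b$ and $c$, so they are clones.
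\end{proof}

\section{Flats and hyperplanes}

This section contains the main argument of the paper. Its goal is the following.

\begin{theorem}\label{thm:FH}
Let $\cS\in\{\cF,\cH\}$ cover $M$ and $N$. If $M$ and $N$ are $\cS$-quantum isomorphic, then they are isomorphic.
\end{theorem}

\subsection{Reduction to simple matroids}
Let $w$ be a quantum isomorphism from $\cF(M)$ to $\cF(N)$. We note that, for flats $F$ and $X$,
\begin{equation}\label{eq:rank}
v_{FX}\neq0\quad\Longrightarrow\quad\rk F=\rk X.
\end{equation}
Indeed, if $F_0\subset F$ is a flat of rank $\rk F-1$, then $v_{F_0X_0}v_{FX}\neq0$ for some flat $X_0$, and $X_0\subsetneq X$ by Lemma \ref{lem:v}. Induction gives $\rk F\leq\rk X$, and transposition gives equality.

In a simple matroid, we call the elements \emph{points} and the flats of rank $2$ \emph{lines}. We write $ab$ for the line through distinct points $a$ and $b$. A line is \emph{long} if it has at least three points.

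\begin{proposition}\label{prop:simple}
Let $M$ and $N$ be simple, and let $w$ be a quantum isomorphism from $\cF(M)$ to $\cF(N)$.
\begin{enumerate}
\item If rows $a$ and $b$ do not commute, then $ab$ is the only long line through $b$.
\item Linked points are clones.
\end{enumerate}
\end{proposition}

\noindent We prove this in \S\ref{sec:proofsimple}. First we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:FH}]
Let $w$ be given by Proposition \ref{prop:game}. If $\cS=\cH$, then covering forces both ranks to be at least $2$. The hyperplanes are then nonempty, and their intersections are the flats. If $\cS=\cF$, note that $U(1,n)$ is the only matroid of positive rank on $n$ elements with exactly one nonempty flat. So if one of $M,N$ is $U(1,n)$, then so is the other. For every other matroid, each flat is an intersection of nonempty flats. By Lemma \ref{lem:basic}(3), we may therefore assume that $w$ is a quantum isomorphism from $\cF(M)$ to $\cF(N)$.

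By \eqref{eq:rank}, the restriction $\bar w$ of $v$ to flats of rank $1$ is a magic unitary. By Lemma \ref{lem:v}(2),(3), the pair $\bar w,v$ satisfies (Q1) and (Q2) for the flats of the simplifications of $M$ and $N$. Pass to an irreducible representation and apply Propositions \ref{prop:simple}(2) and \ref{prop:extract}. We obtain an isomorphism $\varphi$ of the simplifications with $v_{p\varphi(p)}\neq0$ for each flat $p$ of rank $1$. By Lemma \ref{lem:v}(1), we have $|p|=|\varphi(p)|$, and the two flats of rank $0$ have equal size. Thus $\varphi$ lifts to an isomorphism $M\to N$.
\end{proof}

\subsection{A commutativity criterion}
Let $\rho$ be a magic unitary on $K$ indexed by $L\times L'$. For $g\in\Perm(L)$ and $h\in\Perm(L')$, define
\[
I(g,h)=\{T\in B(K):\rho_{ax}T=T\rho_{g(a)h(x)}\text{ for all }a,x\}.
\]
Then $I(g,h)I(g',h')\subseteq I(g'g,h'h)$ and $I(g,h)^*=I(g^{-1},h^{-1})$.

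\begin{proposition}\label{prop:rigid}
Let $G\leq\Perm(L)$ and $H\leq\Perm(L')$ be $2$-transitive groups, each containing an element with exactly one fixed point. Suppose that
\[
1\in\sum_{h\in\Perm(L')}I(g,h)\quad\text{for all }g\in G,\qquad
1\in\sum_{g\in\Perm(L)}I(g,h)\quad\text{for all }h\in H.
\]
Then the entries of $\rho$ commute.
\end{proposition}

\begin{proof}
Fix $g\in G$ and write $1=\sum_ht_h$ with $t_h\in I(g,h)$. For $x,y\in L'$ put
\[
\Phi_{xy}(T)=\sum_{a\in L}\rho_{ax}\,T\,\rho_{g(a)y}.
\]
On $I(g,h)$, the map $\Phi_{xy}$ is the identity if $h(x)=y$ and is zero otherwise. So applying all the maps $\Phi_{x,h(x)}$, $x\in L'$, to $1$ yields $t_h$. Hence $t_h$ is a polynomial in the entries of $\rho$. The same applies to the second hypothesis, so both hypotheses pass to every representation of the $C^*$-algebra generated by $\rho$. It therefore suffices to show that if $\rho$ is irreducible, then its entries are scalars. By Schur's lemma, each nonzero $I(g,h)$ is then spanned by a unitary.

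\smallskip\noindent\textbf{Step 1.} \emph{The space $K$ is finite-dimensional, and $B(K)=\sum_hI(1,h)=\sum_gI(g,1)$.}

The sum $\cR=\sum_hI(1,h)$ is a finite-dimensional unital $*$-algebra. For $g\in G$ and $T\in I(g,h)$ we have
\[
T=T\cdot1\in\sum_{h'}I(g,h)I(g^{-1},h')\subseteq\cR.
\]
Given $a\in L$, choose $g\in G$ whose only fixed point is $a$. With $t_h$ and $\Phi$ as above,
\[
\rho_{ax}=\sum_{b}\rho_{bx}\rho_{g(b)x}=\Phi_{xx}(1)=\sum_{h:\,h(x)=x}t_h\in\cR.
\]
So $\cR$ acts irreducibly, which gives $\dim K<\infty$ and $\cR=B(K)$. The other equality follows by transposition.

\smallskip\noindent\textbf{Step 2.} \emph{The group $G_0=\{f\in\Perm(L):I(f,1)\neq0\}$ acts freely on $L$.}

Choose a unitary $U_f\in I(f,1)$ for each $f\in G_0$. Conjugation by $U_f$ preserves each space $I(1,h)$. These spaces have dimension at most one and span $B(K)$, so the conjugations by the various $U_f$ commute. Every commutator $U_fU_{f'}U_f^*U_{f'}^*$ is therefore a scalar. But if $1\in I(e,1)$, then $\rho_{ax}=\rho_{e(a)x}$ for all $a,x$, which forces $e=1$. Hence $G_0$ is abelian.

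For $g\in G$ there is a unitary $U$ in some $I(g,h)$, and $U^*U_fU\in I(gfg^{-1},1)$. So $G$ normalizes $G_0$ and permutes its orbits. Since $G$ is $2$-transitive, $G_0$ is trivial or transitive. A transitive abelian permutation group acts freely, so Step 2 follows.

\smallskip\noindent\textbf{Step 3.} Let $\tr$ be the normalized trace of $B(K)$, and let $1\neq f\in G_0$. Since $f(a)\neq a$,
\[
\tr(\rho_{ax}U_f)=\tr(\rho_{ax}U_f\rho_{ax})=\tr(U_f\rho_{f(a)x}\rho_{ax})=0.
\]
Summing over $x$ gives $\tr U_f=0$. Thus $D=\rho_{ax}-\tr(\rho_{ax})1$ satisfies $\tr(DU_f)=0$ for all $f\in G_0$, including $f=1$. The $U_f$ span $B(K)$ by Step 1, so $D=0$.
\end{proof}

\subsection{Projections between lines}
From here to the end of \S\ref{sec:proofsimple}, $M$ and $N$ are simple and $w$ is a quantum isomorphism from $\cF(M)$ to $\cF(N)$. Primed letters denote points and lines of $N$. By \eqref{eq:rank}, the entries $v_{\ell\ell'}$ indexed by lines form a magic unitary.

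Let $a,b\in\ell$ be distinct and let $a',b'\in\ell'$ be distinct. Inserting $\sum_{m'}v_{\ell m'}=1$ between the two factors and using (Q1) and (Q2) gives
\begin{equation}\label{eq:line}
w_{aa'}w_{bb'}=w_{aa'}w_{bb'}v_{\ell\ell'}.
\end{equation}
By Lemma \ref{lem:link}(2), if one point links two others, then the three points are collinear.

\begin{lemma}\label{lem:transport}
Let $c\notin\ell$ and suppose $T=v_{\ell\ell'}w_{cc'}\neq0$, so that $c'\notin\ell'$. Let $k\ni c$ and $k'\ni c'$ be lines.
\begin{enumerate}
\item If exactly one of $k\cap\ell$ and $k'\cap\ell'$ is empty, then $Tv_{kk'}=0$.
\item If $k\cap\ell=\{b\}$ and $k'\cap\ell'=\{b'\}$, then $w_{bb'}T=Tv_{kk'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to transposition, we may assume $k\cap\ell=\{b\}$. Then
\[
Tv_{kk'}=v_{\ell\ell'}v_{kk'}w_{cc'}=\sum_{x}v_{\ell\ell'}w_{bx}v_{kk'}w_{cc'},
\]
and only $x\in\ell'\cap k'$ contributes. This proves (1). In case (2), also
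\[
w_{bb'}T=\sum_{m'}v_{\ell\ell'}w_{bb'}v_{km'}w_{cc'},
\]
and only $m'=b'c'=k'$ contributes. The two surviving terms agree.
\end{proof}

The next lemma says that linked triples can be projected, and that the required intersection point always exists.

\begin{lemma}\label{lem:veblen}
Suppose that $b$ links $b_1$ and $b_2$, and let $\ell$ be the line through these points. Let $c\notin\ell$, and let $m\not\ni c$ be a line that meets $cb$ in $d$ and $cb_1$ in $d_1$. Then $m$ meets $cb_2$ in a point $d_2$, and $d$ links $d_1$ and $d_2$.
\end{lemma}

\begin{proof}
Choose $b',b_1'$ with $Z=w_{b_1b_1'}w_{bb'}w_{b_2b_1'}\neq0$, and put $\ell'=b'b_1'$. By \eqref{eq:line} we have $Z=Zv_{\ell\ell'}$. So there is a $c'$ with $ZT\neq0$, where $T=v_{\ell\ell'}w_{cc'}$. Put $k=cb$, $k_i=cb_i$, $k'=c'b'$ and $k_1'=c'b_1'$. Lemma \ref{lem:transport}(2) gives
\[
ZT=TY,\qquad\text{where}\quad Y=v_{k_1k_1'}\,v_{kk'}\,v_{k_2k_1'}.
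\]
Hence $w_{cc'}Y\neq0$, and there is a line $m'$ with $SY\neq0$, where $S=v_{mm'}w_{cc'}$.

Now move $S$ past the three factors of $Y$ using Lemma \ref{lem:transport}. Since the product is nonzero, we find in turn that $k_1'$ meets $m'$ in a point $d_1'$, that $k'$ meets $m'$ in a point $d'$, and that $k_2$ meets $m$ in a point $d_2$. The result is
\[
0\neq SY=w_{d_1d_1'}\,w_{dd'}\,w_{d_2d_1'}\,S.
\]
Finally $d_1\neq d_2$, because $k_1\cap k_2=\{c\}$.
\end{proof}

A \emph{subplane} of $M$ is a set $P$ of points that contains the line through any two of its points and, with these lines, is a projective plane of order at least $2$.

\begin{lemma}\label{lem:subplane}
Suppose that $b\in\ell$ links two points of $\ell$, and that $b$ lies on a long line $k\neq\ell$. Then $\ell$ is contained in a subplane.
\end{lemma}

\begin{proof}
We first show that the hypotheses imply
\begin{equation}\label{eq:claim}
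|k|=|\ell|,\ \text{ and $b$ links any two points of $\ell\setminus\{b\}$.}
\end{equation}
Let $b$ link $b_1$ and $b_2$ on $\ell$. Choose distinct $c,d\in k\setminus\{b\}$ and put $m=db_1$. By Lemma \ref{lem:veblen} with center $c$, there is a point $e\in m$ such that $d$ links $b_1$ and $e$. Note that $e\notin k\cup\ell$.

For $p\in k\setminus\{b,d\}$, apply the lemma to this new triple with center $p$. The line $\ell$ meets $pd$ in $b$ and $pb_1$ in $b_1$. So it meets $pe$ in a point $f(p)$, and $b$ links $b_1$ and $f(p)$. The map $f\colon k\setminus\{b,d\}\to\ell\setminus\{b,b_1\}$ is injective, so $|k|\leq|\ell|$.

Next apply the lemma to the triple $b,b_1,b_2$ with center $e$. The line $k$ meets $eb$ in $b$ and $eb_1$ in $d$, so $b$ links two points of $k$. As $\ell$ is long, we may interchange $k$ and $\ell$ to get $|\ell|\leq|k|$. Thus $f$ is onto, and $b$ links $b_1$ with every point of $\ell\setminus\{b,b_1\}$. Any such point can now take the role of $b_1$, which proves \eqref{eq:claim}.

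Keep $c$ and $d$, and let $a\in\ell\setminus\{b\}$. By \eqref{eq:claim} and Lemma \ref{lem:link}(1), rows $a$ and $b$ do not commute, so $a$ links two points of $\ell$. Choose $a_1\in\ell\setminus\{a,b\}$. Since $b$ links $a_1$ and $a$, Lemma \ref{lem:veblen} shows that $da_1$ meets $ca$. The intersection point is neither $c$ nor $a$, so $ca$ is long. Hence \eqref{eq:claim} applies at every $a\in\ell$, with the line $ca$. Writing $|\ell|=q+1$, we see that each line $ca$ has $q+1$ points and that each point of $\ell$ links any two others.

Let $P=\bigcup_{a\in\ell}ca$, a set of $q^2+q+1$ points. Let $n\not\ni c$ be a line through two points of $P$, one of which is $p\in ca$. By Lemma \ref{lem:veblen}, the line $n$ meets all $q+1$ lines that make up $P$, and $p$ links two points of $n$. By \eqref{eq:claim} applied to $p$, $n$ and $ca$, we have $|n|=q+1$. So $n\subseteq P$. Thus $P$ is closed under joining lines and all its lines have $q+1$ points. Having $q^2+q+1$ points, it is a projective plane of order $q\geq2$.
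\end{proof}

\begin{lemma}\label{lem:planecomm}
Suppose that $\ell$ lies in a subplane of $M$ and that $\ell'$ lies in a subplane of $N$. Then the projections $w_{aa'}$ with $a\in\ell$ and $a'\in\ell'$ commute.
\end{lemma}

\begin{proof}
By \eqref{eq:line}, it suffices to show that the projections $\rho_{aa'}=v_{\ell\ell'}w_{aa'}$ commute. We may assume $v_{\ell\ell'}\neq0$, so that $\rho$ is a magic unitary on the range of $v_{\ell\ell'}$. Let $P\supseteq\ell$ be a subplane. A \emph{perspectivity} is the bijection between two lines of $P$ given by projection from a point of $P$ on neither line. Let $G\leq\Perm(\ell)$ be the group of all compositions of perspectivities that start and end at $\ell$. Define $H\leq\Perm(\ell')$ in the same way. We check the hypotheses of Proposition \ref{prop:rigid} for $G$; those for $H$ follow by transposition.

Let $a,b,b_1\in\ell$ be distinct. Choose two further lines $m,k$ of $P$ through $a$, and a point $c\in k\setminus\{a\}$. Put $e=cb\cap m$ and $d=eb_1\cap k$, so that $d\neq a,c$. Project $\ell$ to $m$ from $c$, and then back to $\ell$ from $d$. This element of $G$ fixes $a$ and sends $b$ to $b_1$. Any other fixed point would lie on $cd=k$, so there is none. In particular $G$ is $2$-transitive.

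Now let $g\colon m_1\to m_2$ be a perspectivity with center $c$. Put $T_i=v_{m_im_i'}w_{cc'}$, and suppose that
\[
S=T_1T_2^*=v_{m_1m_1'}\,w_{cc'}\,v_{m_2m_2'}\neq0.
\]
A line through $c$ meets $m_1$ if and only if it meets $m_2$, since either condition puts it in $P$. For any line $k'\ni c'$ we have $S=\sum_{k\ni c}T_1v_{kk'}T_2^*$. Applying Lemma \ref{lem:transport}(1) to a nonzero term shows that $k'$ meets $m_1'$ if and only if it meets $m_2'$. So projection from $c'$ is a bijection $h\colon m_1'\to m_2'$. By Lemma \ref{lem:transport}(2) and its adjoint,
\begin{equation}\label{eq:intertwine}
w_{aa'}S=T_1\,v_{ca,\,c'a'}\,T_2^*=S\,w_{g(a)h(a')}\qquad(a\in m_1,\ a'\in m_1').
\end{equation}

Finally, write $g\in G$ as a chain of perspectivities $\ell\to m_1\to\dots\to m_{s-1}\to\ell$ with centers $c_1,\dots,c_s$. Summing over all points $c_i'$ and lines $m_i'$ of $N$ gives
\[
v_{\ell\ell'}=\sum v_{\ell\ell'}\,w_{c_1c_1'}\,v_{m_1m_1'}\,w_{c_2c_2'}\cdots v_{m_{s-1}m_{s-1}'}\,w_{c_sc_s'}\,v_{\ell\ell'}.
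\]
By \eqref{eq:intertwine}, each nonzero term lies in $I(g,h)$ for some $h\in\Perm(\ell')$. The left side is the identity of the space on which $\rho$ acts. So Proposition \ref{prop:rigid} applies.
\end{proof}

\subsection{Noncommuting points}\label{sec:proofsimple}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Suppose that $w_{aa'}$ and $w_{bb'}$ do not commute, and put $\ell=ab$ and $\ell'=a'b'$. By Lemma \ref{lem:link}, the point $b$ links two points of $\ell$. Likewise $b'$ links two points of $\ell'$ with respect to the transpose of $w$. In particular both lines are long.

By Lemma \ref{lem:v}(1) and \eqref{eq:rank}, $w$ is a quantum isomorphism between the families of long lines. So $b$ and $b'$ lie on equally many long lines, by Lemma \ref{lem:basic}(1). If this number were at least $2$, Lemma \ref{lem:subplane} would place both $\ell$ and $\ell'$ in subplanes, contradicting Lemma \ref{lem:planecomm}. This proves (1).

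Next we claim that every cyclic flat $F$ containing $b$ contains $\ell$. Otherwise $F\cap\ell=\{b\}$, and since $F$ is cyclic it has a basis $c_1,\dots,c_s$ disjoint from $\ell$. By (1) with $a$ and $b$ interchanged, no line $ac_i$ is long. So row $a$ commutes with each row $c_i$. For a flat $X$ of $N$ of rank $s$, the transpose of Lemma \ref{lem:v}(3) and \eqref{eq:rank} give
\[
w_{c_1X}\cdots w_{c_sX}=\sum_{F_1\ni c_1,\dots,c_s}v_{F_1X}=v_{FX},
\]
where $F_1$ runs over flats of $M$ of rank $s$. Hence row $a$ commutes with every $v_{FX}$, and so with every $w_{Fy}$. It commutes with $w_{\ell y}$ because $\ell$ is admissible. Therefore it commutes with $w_{by}=w_{Fy}w_{\ell y}$ for all $y$, a contradiction.

Now let $a$ link $b$ and $c$. The claim applies to both $b$ and $c$, with the same line $\ell$. So $b$ and $c$ lie in the same cyclic flats. Since $\rk A=\min_Z(\rk Z+|A\setminus Z|)$, where $Z$ runs over the cyclic flats, $b$ and $c$ are clones.
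\end{proof}

\subsection{Projective planes}
A quantum isomorphism of graphs is a magic unitary $u$ that intertwines their adjacency matrices. Equivalently, $u_{pp'}u_{qq'}=0$ whenever exactly one of $pq$ and $p'q'$ is an edge \cite{Atserias}. A graph has \emph{no quantum symmetry} if every quantum isomorphism from the graph to itself has commuting entries.

\begin{theorem}\label{thm:planes}
Every quantum isomorphism between the incidence graphs of two finite projective planes has commuting entries. If one exists, the graphs are isomorphic.
\end{theorem}

\begin{proof}
We may assume that $u$ is irreducible. Inserting row sums along a walk shows that if $u_{pp'}u_{qq'}\neq0$ and a walk joins $p$ to $q$, then a walk of the same length joins $p'$ to $q'$. So Lemma \ref{lem:quotient} applies to the two bipartitions. It gives a $2\times2$ magic unitary with entries $z$ and $1-z$. Every entry of $u$ lies below $z$ or below $1-z$, so $z$ is central and hence scalar. After dualizing one plane if necessary, $u$ splits into a magic unitary $w$ on points and a magic unitary $\tilde v$ on lines, and these satisfy (Q1).

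We obtain (Q2) by Schmidt's argument for graphs of girth at least $5$ \cite{Schmidt}. For $a\neq b$ we have $0=w_{ax}w_{bx}=\sum_\ell w_{ax}\tilde v_{\ell m}w_{bx}$. If $x\in m$, only $\ell=ab$ can contribute, so every term vanishes. Hence $w_{ax}\tilde v_{\ell m}=w_{ax}\tilde v_{\ell m}w_{ax}$ is self-adjoint, as required.

By Lemmas \ref{lem:criterion} and \ref{lem:basic}(3), $w$ is a quantum isomorphism between the flats of the two planes, viewed as matroids of rank $3$. Every point lies on at least three long lines, so the entries of $w$ commute by Proposition \ref{prop:simple}(1). The entries of $\tilde v$ are polynomials in them. Thus $u$ is a permutation matrix, that is, a graph isomorphism.
\end{proof}

\section{Nonbases}

We now turn to the one structure for which entanglement helps. We encode an arbitrary linear system in a pair of matroids of any prescribed rank $r\geq3$.

\begin{theorem}\label{thm:NB}
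Consider matroids of rank $r$ covered by $\NB$.
\begin{enumerate}
\item If $r\leq2$, then $\NB$-quantum isomorphic matroids are isomorphic.
\item If $r\geq3$, then $\NB$-quantum isomorphism of sparse paving matroids realizable over $\Q$ is undecidable.
\item If $r\geq3$, this class contains an $\NB$-quantum isomorphic pair that is not isomorphic but has a quantum isomorphism on $\C^4$. It also contains an $\NB$-quantum isomorphic pair with no finite-dimensional quantum isomorphism.
\end{enumerate}
\end{theorem}

\noindent Note that $\NB$-quantum isomorphic matroids have equal rank, by Lemma \ref{lem:v}(1).

\subsection{Linear systems}
Consider a finite system of equations $\sum_{i\in S_e}x_i=\beta_e$ over $\F_2$. An \emph{operator solution} on $K\neq0$ is a family of self-adjoint unitaries $X_i$ such that, for each equation $e$, the $X_i$ with $i\in S_e$ commute and have product $(-1)^{\beta_e}$. The \emph{solution group} is generated by elements $X_i$ and a central element $J$, all of square $1$, subject to the same relations with $J$ in place of $-1$. We use the following results.

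\begin{theorem}[{\cite{CLS}, \cite[Thm.~2.3, Cors.~3.2 and 3.3]{Slofstra}}]\label{thm:slofstra}
It is undecidable whether $J\neq1$ in the solution group of a given system. There is a system with $J\neq1$ that has no finite-dimensional operator solution.
\end{theorem}

An operator solution shows that $J\neq1$. Conversely, if $J\neq1$, the corner of the group von Neumann algebra cut out by $(1-J)/2$ contains an operator solution and has a faithful tracial state.

We may assume that $|S_e|\geq2$ for all $e$. To arrange this, add two new variables $y,z$ to every equation and append the equation $y+z=0$. Operator solutions of the old system extend by the identity, and those of the new system restrict to the old one.

\subsection{The matroids}
Fix $r\geq3$. A \emph{type} is a variable or an equation. For a variable $i$, put $S_i=\{i\}$ and $V_i(\beta)=\F_2^{S_i}$. For an equation $e$, let $V_e(\beta)\subseteq\F_2^{S_e}$ be its set of solutions.

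We build an $r$-uniform hypergraph that does not depend on $\beta$. Each type $j$ is a vertex, called \emph{principal}, of type $j$. There are two kinds of edges.
\begin{itemize}
\item For each equation $e$ and each $i\in S_e$, take an edge consisting of $e$, $i$ and $r-2$ new vertices. This edge and its new vertices have type $e$.
\item For each type $j$, take $d_j\geq2$ edges, each consisting of $j$ and $r-1$ new vertices. These edges and their new vertices have type $j$.
\end{itemize}
For a vertex or edge $\lambda$ of type $j$, write $S_\lambda=S_j$ and $V_\lambda(\beta)=V_j(\beta)$. Let $E(\beta)$ be the set of pairs $(\lambda,f)$ with $\lambda$ a vertex and $f\in V_\lambda(\beta)$. For each edge $\mu$ and each $f\in V_\mu(\beta)$, form the \emph{block}
\[
B(\mu,f)=\{(\lambda,f|_{S_\lambda}):\lambda\in\mu\}\subseteq E(\beta).
\]
An element over a new vertex lies in exactly one block, and every block has such an element. Two blocks share at most one element. An element $(e,f)$ lies in $d_e+|S_e|$ blocks, and an element $(i,\alpha)$ lies in $d_i+\sum_{e:\,i\in S_e}2^{|S_e|-2}$ blocks. These numbers are at least $2$ and depend only on the type. We choose the $d_j$ so that they are distinct for distinct types.

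\begin{lemma}
The blocks are the nonbases of a sparse paving matroid $M(\beta)$ of rank $r$ on $E(\beta)$. This matroid is realizable over $\Q$ and covered by $\NB$.
\end{lemma}

\begin{proof}
Set aside from each block one element over a new vertex. Represent the remaining elements by vectors in general position in $\Q^r$. Then restore the missing elements one at a time, keeping the following invariant: any $r-1$ vectors are independent, and the dependent $r$-sets are exactly the completed blocks.

Suppose $p$ is to complete the block $B$. The set $B\setminus\{p\}$ has $r-1\geq2$ elements, so it lies in no completed block. Its span $W$ therefore contains no other vector chosen so far. Hence every other $(r-1)$-set of chosen vectors spans a hyperplane different from $W$. Choose the vector for $p$ in $W$ and off these finitely many hyperplanes. This preserves the invariant.

The resulting matroid is sparse paving because any two nonbases share at most $1\leq r-2$ elements. Every element lies in a block.
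\end{proof}

\begin{proposition}\label{prop:reduction}
There is a quantum isomorphism from $\NB(M(0))$ to $\NB(M(\beta))$ on $K$ if and only if the system has an operator solution on $K$. Its entries can be chosen in the algebra generated by any given operator solution.
\end{proposition}

\begin{proof}
Given an operator solution, put $P_\lambda(f)=\prod_{i\in S_\lambda}\frac12\bigl(1+(-1)^{f_i}X_i\bigr)$ for $f\in\F_2^{S_\lambda}$. These projections sum to $1$, and they vanish for $f\notin V_\lambda(\beta)$. Since $V_\lambda(\beta)$ is a coset of $V_\lambda(0)$, the formulas
\[
w_{(\lambda,g),(\lambda',g')}=\delta_{\lambda\lambda'}P_\lambda(g+g'),\qquad
\tilde v_{B(\mu,f),B(\mu',f')}=\delta_{\mu\mu'}P_\mu(f+f')
\]
define magic unitaries. Conditions (Q1) and (Q2) need checking only when $\lambda=\lambda'$, $\mu=\mu'$ and $\lambda\in\mu$. Then $S_\lambda\subseteq S_\mu$, so the two projections commute. Their product vanishes unless $g+g'=(f+f')|_{S_\lambda}$. In that case $g=f|_{S_\lambda}$ if and only if $g'=f'|_{S_\lambda}$, as required.

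Conversely, let $w$ be a quantum isomorphism. By Lemma \ref{lem:basic}(1) and the choice of the $d_j$, a row over a principal vertex is supported on the columns over the same vertex. So
\[
X_i=w_{(i,0),(i,0)}-w_{(i,0),(i,1)}
\]
is a self-adjoint unitary. Likewise, for each equation $e$, the projections $Q_f=w_{(e,0),(e,f)}$ with $f\in V_e(\beta)$ sum to $1$.

For $i\in S_e$, the elements $(e,0)$ and $(i,0)$ lie in a common block of $M(0)$. By Lemma \ref{lem:basic}(2), we have $Q_fw_{(i,0),(i,\alpha)}=0$ unless $\alpha=f_i$. Therefore $X_i=\sum_f(-1)^{f_i}Q_f$ for all $i\in S_e$. These operators commute and have product $(-1)^{\beta_e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NB}]
Consider (1). No matroid of rank $1$ is covered by its nonbases, so let $r=2$. By Lemma \ref{lem:basic}(1), a matching of $w$ preserves the number of nonbases through each element. Suppose there are $n$ elements, of which $t$ are loops. A loop lies in $n-1$ nonbases, and an element of a parallel class of size $s$ lies in $s-1+t\leq n-2$ nonbases. So these numbers determine $t$ and the sizes of the parallel classes, and hence the matroid.

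Now let $r\geq3$. The matroids $M(0)$ and $M(\beta)$ are computable from the system. By Propositions \ref{prop:game} and \ref{prop:reduction}, they are $\NB$-quantum isomorphic if and only if $J\neq1$. So (2) and the last assertion of (3) follow from Theorem \ref{thm:slofstra}.

Taking $K=\C$ in Proposition \ref{prop:reduction} shows that $M(0)\cong M(\beta)$ if and only if the system is solvable over $\F_2$. The magic square system \cite{Mermin} is not solvable over $\F_2$, but it has an operator solution on $\C^4$. This completes (3).
\end{proof}

\section{Invariants of quantum isomorphic matroids}

Although $\NB$-quantum isomorphism is undecidable, it preserves a great deal of enumerative information. Derksen's \emph{$\cG$-invariant} \cite{Derksen} records, for each sequence $(k_1,\dots,k_n)$, the number of orderings of the ground set whose first $s$ elements have rank $k_s$ for every $s$. It determines the Tutte polynomial \cite{Derksen}, and more generally every valuative matroid invariant \cite{DerksenFink}.

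\begin{theorem}\label{thm:val}
Let $\cS$ be one of the six structures, and suppose that it covers $M$ and $N$. If $M$ and $N$ are $\cS$-quantum isomorphic, then $\cG(M)=\cG(N)$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:IBC}, \ref{thm:FH} and \ref{thm:NB}(1), we may assume that $\cS=\NB$ and that both matroids have rank $r\geq3$. Both have $n\geq r+1$ elements. Let $w$ be a quantum isomorphism between the nonbases, and put
\[
\cD(M)=\{A\subseteq E(M):\rk A<\min(|A|,r)\}.
\]

Each $A\in\cD(M)$ is admissible. Indeed, if $|A|\leq r$, then $A$ is the intersection of the $r$-sets containing it, and all of these are nonbases. If $|A|>r$, then every $r$-subset of $A$ is a nonbasis, so any two rows in $A$ commute by Lemma \ref{lem:link}. The same holds for $N$.

Let $T$ be dependent with $|T|\leq r$, and suppose $v_{TY}\neq0$. Then $|Y|=|T|$. Sum $v_{TY}v_{BB'}$ over the nonbases $B\supseteq T$ and $B'\supseteq Y$ in both orders. By Lemma \ref{lem:v}(2), this shows that $T$ and $Y$ lie in equally many nonbases. So every $r$-set containing $Y$ is a nonbasis, and $Y$ is dependent.

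Now let $A\in\cD(M)$ have rank $k$, and suppose $v_{AX}\neq0$. Sum $v_{TY}v_{AX}$ over all $(k+1)$-subsets $T\subseteq A$ and all dependent $(k+1)$-subsets $Y\subseteq X$. All these $T$ and $Y$ are admissible. By Lemma \ref{lem:v} and the previous paragraph, the sum over $Y$ equals $v_{AX}$ for each $T$, and the sum over $T$ equals $v_{AX}$ for each $Y$. So there are $\binom{|X|}{k+1}$ such sets $Y$, which means that $\rk X\leq k$. Thus $X\in\cD(N)$, and transposition gives $\rk X=k$.

Consider chains $A_1\subset\dots\subset A_j$ in $\cD(M)$ and $X_1\subset\dots\subset X_j$ in $\cD(N)$, with the same prescribed sizes and ranks. By Lemma \ref{lem:v} and the last paragraph, the commuting products $v_{A_1X_1}\cdots v_{A_jX_j}$ sum to $1$ over the chains on either side. So $M$ and $N$ have equally many such chains.

It follows that, for any set $\Sigma$ of sizes and any values $k_s<\min(s,r)$ for $s\in\Sigma$, the two matroids have equally many orderings whose first $s$ elements have rank $k_s$ for all $s\in\Sigma$. The condition that the first $s$ elements have rank $\min(s,r)$ is the complement of the conditions with smaller rank. Inclusion--exclusion therefore gives $\cG(M)=\cG(N)$.
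\end{proof}

\end{document}
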